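\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{subsection}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\ld}{{}^L}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Kal}{\mathrm{Kal}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\sic}{\mathrm{sc}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

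\title[A sharp characterization of Kaletha's parametrization]{What functoriality determines: a sharp characterization of Kaletha's parametrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cotner and Feng proved that any parametrization of Yu's cuspidal representations with five functoriality properties agrees with Kaletha's on inertia and, for non-singular representations in good residue characteristic, on a subgroup of finite index in the Weil group. We determine exactly what these properties imply. In every odd residue characteristic, and under weaker hypotheses, the parameter is Kaletha's up to a weakly unramified character of the adjoint torus. In very good residue characteristic every such character occurs, which gives the optimal index. If base change and descent are imposed on the whole Weil group, the two parameters become conjugate element by element. For split simple adjoint groups, under mild assumptions on the field, they are then forced to be conjugate exactly in types $A$, $B$, $C_3$ and $G_2$.
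\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives the optimal form of a theorem of Cotner--Feng \cite[Theorem 10.2.1]{CF26a}, which partially characterizes Kaletha's parametrization by its functoriality properties.

\subsection{Informal preview of results}
Let $F$ be a non-archimedean local field of odd residue characteristic $p$, and let $G$ be a tamely ramified connected reductive $F$-group.

\subsubsection{The theorem of Cotner--Feng}
A non-singular Yu datum $\Psi$ for $G$ gives a cuspidal representation $\pi(\Psi)$, an elliptic maximal torus $T$, a character $\theta$ of $T(F)$, and Kaletha's parameter
\[
\rho^{\Kal}(\Psi)=\ld j_{T,G}\circ\ld\theta .
\]
Let $M$ be the centralizer of the maximal unramified subtorus of $T$.

Let $\rho$ be another assignment of semisimple L-parameters. Suppose that it extends class field theory, respects central characters and maps inducing isomorphisms of adjoint groups, and satisfies weak forms of cyclic base change and of descent to unramified twisted Levis. Cotner--Feng prove that $\rho(\pi(\Psi))$ and $\rho^{\Kal}(\Psi)$ agree on inertia. If $p$ is good for $M$, they also prove agreement over the unramified extension $F_N$ of an explicit degree $N$. Their statements and ours require base change to be available at certain primes depending on $T$; we then call $\Psi$ \emph{accessible} (Definition \ref{def:accessible}).

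This leaves two questions. What is the best $N$, and is it $1$? If it is not, does it become $1$ when base change and descent are assumed on the whole Weil group?

\subsubsection{Our results}
Let $D(T)$ be the finite group of characters of $T(F)$ pulled back from weakly unramified characters of $T_{\ad}(F)$, where $T_{\ad}=T/Z(G)$. Let $N(T)$ be the least $m\geq1$ such that $\delta\circ\Nm_{F_m/F}=1$ for all $\delta\in D(T)$.

\begin{thm}[Theorems \ref{thm:main} and \ref{thm:optimal}]\label{thm:intro-main}
Suppose that $\rho$ satisfies the hypotheses of \cite[Theorem 10.2.1]{CF26a}, except possibly (5)(b). Let $\Psi$ be non-singular and accessible. Then, whether or not $p$ is good,
\[
\rho(\pi(\Psi))\sim\ld j_{T,G}\circ\ld(\theta\delta)\qquad\text{for some }\delta\in D(T).
\]
In particular $\rho(\pi(\Psi))$ is irreducible, and it agrees with $\rho^{\Kal}(\Psi)$ over $F_{N(T)}$.

Conversely, suppose that the coefficients have characteristic $0$ and that $p$ is very good for $G$. Then every tame elliptic maximal torus $T$ carries a datum $\Psi$ for which every $\delta\in D(T)$ is realized by some $\rho$ satisfying all the hypotheses of loc.\ cit. The integer $N(T)$ is optimal for every $T$.
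\end{thm}

The integer $N(T)$ divides the integer $N$ of Cotner--Feng, and the quotient is unbounded (Example \ref{ex:classical}). We bound $N(T)$ in terms of the rank for all groups and tori. For unramified exceptional groups we find the best constants (Proposition \ref{prop:exceptional}):
\[
\begin{array}{l|ccccc}
 & G_2&F_4&E_6&E_7&E_8\\ \hline
\text{upper bound in \cite[Example 10.2.8]{CF26a}}&4&9&18&24&36\\
\text{largest value of }N(T)&4&8&12&8&16
\end{array}
\]

The answer to the second question depends on the group.

\begin{thm}[Theorems \ref{thm:full} and \ref{thm:classification}]\label{thm:intro-full}
Suppose in addition that $\rho$ satisfies descent, and base change for toral representations, on the whole Weil group. Let $\Psi$ be non-singular and accessible.
\begin{enumerate}
\item For every $\gamma\in W_F$, the elements $\rho(\pi(\Psi))(\gamma)$ and $\rho^{\Kal}(\Psi)(\gamma)$ are $\wh G$-conjugate.
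\item For general linear, unitary, symplectic and special orthogonal groups, $\rho(\pi(\Psi))\sim\rho^{\Kal}(\Psi)$.
\item Let $G$ be split, simple and adjoint. Assume that the coefficients have characteristic $0$, that $\mu_{12}\subset F$, that $p$ does not divide the order of the Weyl group, and that base change holds in all prime degrees other than $p$. Then the hypotheses force $\rho=\rho^{\Kal}$ on the non-singular representations of $G(F)$ if and only if $G$ has type $A_r$, $B_r$, $C_3$ or $G_2$.
\end{enumerate}
\end{thm}

\begin{remark}
Theorem \ref{thm:intro-main} applies to the Fargues--Scholze correspondence, whose functoriality properties are verified in \cite{CF26b}. We do not prove the expected equality $\delta=1$ for that correspondence. Our examples show that it is not a formal consequence of those properties, even in their strongest form.
\end{remark}

\subsubsection{Our methods}
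The positive half of Theorem \ref{thm:intro-main} follows the induction of Cotner--Feng. The new input is that Yu's second genericity condition makes the centralizer of wild inertia connected for every $p$. This replaces both the good prime hypothesis and (5)(b).

For the converse we must change one parameter and propagate the change to all groups over all tame extensions. We label each root by a character of wild inertia, and push a fixed cocycle forward along a sum of label-preserving maps of root lattices.

For Theorem \ref{thm:intro-full} we use base changes under which $T$ ceases to be elliptic, treating one prime at a time. What survives is a class that is trivial on every cyclic subgroup of $W_F$. It defines a character of the group of R-equivalence classes of a torus.

\subsection{Context and related work}
The parametrization is due to Kaletha \cite{Kal19,Kal21b}, with the signs of \cite{FKS23}; it was extended to modular coefficients in \cite{CF26a}. For $\mathrm{GL}_r$, a character of $T(F)$ measuring the difference between two parametrizations is familiar from the rectifiers of Bushnell--Henniart \cite{BH05}. Characterizations of a different kind use stable characters \cite[\S4.4]{Kal21a} or the Scholze--Shin equations \cite{BMY20}. Wild parameters whose centralizer is a Levi subgroup are related to Yu's generic characters in \cite{Kal19,DF26}, under restrictions on $p$. Coinvariants of elliptic Weyl group elements are studied in \cite{Ree11}.

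Homomorphisms that are conjugate elementwise but not globally were studied by Larsen \cite{Lar94}, and for Weil groups by Chenevier--Gan \cite{CG23} among others. Their existence alone does not give counterexamples here. For instance, they exist for $\mathrm{Spin}_7$, yet $C_3$ is on the list in Theorem \ref{thm:intro-full}(3). The theory of R-equivalence on tori is due to Colliot-Th\'el\`ene--Sansuc \cite{CTS77}.

\subsection{Outline of the paper}
In \S\ref{sec:notation} we fix notation and list the facts taken from \cite{CF26a}. In \S\ref{sec:general} we study centralizers and the group $D(T)$, and in \S\ref{sec:bounds} we compute $N(T)$. We prove Theorem \ref{thm:intro-main} in \S\ref{sec:main} and Theorem \ref{thm:intro-full} in \S\ref{sec:full}.

\section{Notation and conventions}\label{sec:notation}

\subsection{Local fields and coefficients}
The residue field of $F$ is $\F_q$. Finite extensions of $F$ are assumed tamely ramified, so they all have wild inertia group $P_F$. We fix a Frobenius lift $\Fr\in W_F$ and an element $s\in I_F$ that topologically generates $I_F/P_F$.

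The coefficient field $k$ is $\ol\Q_{\ell_0}$ or $\ol\F_{\ell_0}$, with $\ell_0\ne p$. The letter $\ell$ denotes an arbitrary prime. On an integer, a finite abelian group, or an element of finite order, a subscript $\ell$ denotes the $\ell$-primary part.

\subsection{Reductive groups and tori}
Reductive groups are connected and split over a tame extension. Dual groups are identified with their $k$-points, and $\sim$ means $\wh G$-conjugacy.

Let $T\subset G$ be a tame elliptic maximal torus, with absolute root system $\Phi$, Weyl group $\Omega$, and cocharacter lattice $X$. We write $w$ and $u$ for the actions of $s$ and $\Fr$ on the lattices attached to $T$, and put $\nu_m=1+u+\dots+u^{m-1}$. The root system $\Phi_M$ of $M$ consists of the roots whose $I_F$-orbit has sum zero. We write $n$ for the order of $w$ on $\Phi_M$; this is the integer $n$ of \cite[Theorem 10.2.1]{CF26a}. We call $T$ \emph{totally ramified} if $M=G$.

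Put $T'=T/Z(M)$. The maps $T\to T_{\ad}\to T'$ are dual to
\[
\wh T'=\Z\Phi_M\otimes k^\times\longrightarrow\wh T_{\sic}=\Z\Phi\otimes k^\times\longrightarrow\wh T .
\]
We identify characters of $T(F)$ with classes in $H^1(W_F,\wh T)$. A character is \emph{weakly unramified} if it lies in
\begin{equation}\label{eq:weak}
H^1(W_F/I_F,\wh T^{I_F})=\Hom((X_w)^u,k^\times).
\end{equation}
By \cite[\S7]{Kot97}, $(X_w)^u$ is the quotient of $T(F)$ by its parahoric subgroup. On the group \eqref{eq:weak}, restriction to $W_{F_m}$ is dual to $\nu_m\colon(X_w)^{u^m}\to(X_w)^u$.

\subsection{Yu data}\label{ss:yu}
Yu data $\Psi=((G^i),x,(r_i),\tau,(\phi_i))$ are as in \cite[\S6]{CF26a}, and are always normalized and irreducible. We call $\Psi$ \emph{toral} if $G^0$ is a torus; such a datum is non-singular. A non-singular datum determines, up to conjugacy, an elliptic torus $T$ that is maximally unramified in $G^0$, and a character $\theta=\theta_0\prod_i\phi_i|_{T(F)}$ with $\theta_0$ of depth zero.

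We write $\varphi=\rho^{\Kal}(\Psi)$ and regard $\wh T$ as a subgroup of $\wh G$ through $\ld j_{T,G}$. If $c$ is a cocycle representing a character $\delta$, then $c\varphi=\ld j_{T,G}\circ\ld(\theta\delta)$. We use the following facts about non-singular data. All references in the list are to \cite{CF26a}.
\begin{enumerate}[label=(K\arabic*)]
\item The restriction $\varphi|_{P_F}$ is given by $\wh\theta\colon P_F\to\wh T$. Its connected centralizer is the Levi subgroup $\wh G^0\supset\wh T$ dual to $G^0$ (Lemma 7.2.9). The central character of $\pi(\Psi)$ is $\theta|_{Z(G)(F)}$ (Lemma 7.2.2).
\item The connected centralizer of $\varphi(I_F)$ is $\wh S=(\wh T^{I_F})^\circ$, and $\varphi$ is irreducible (Lemma 10.1.11).
\item Let $f\colon G\to\wt G$ induce an isomorphism of adjoint groups, and let $\Psi$ be a \emph{pullback} of $\wt\Psi$ as in \S7.4. Then $\wt\Psi$ is non-singular and $\varphi\sim\ld f\circ\rho^{\Kal}(\wt\Psi)$ (Lemma 7.4.1).
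\item A \emph{descent} of $\Psi$ is an unramified twisted Levi $H$ together with a non-singular datum $\Psi_H$ such that $\varphi\sim\ld j_{H,G}\circ\rho^{\Kal}(\Psi_H)$. Every unramified twisted Levi containing $T$ occurs in a descent (Theorem 9.3.3).
\item Let $\Psi$ be toral, and let $E/F$ be cyclic of prime degree $\ne p$ with $T_E$ elliptic. There is an explicit toral datum $\Psi_E$ with torus $T_E$, whose character equals $\theta\circ\Nm_{E/F}$ on $T(E)_{0+}$ (\S8.3).
\end{enumerate}

\section{Generalities on L-parameters}\label{sec:general}

In this section $\Psi$ is a non-singular Yu datum for $G$.

\subsection{The centralizer of wild inertia}

\begin{lemma}\label{lem:centralizer}
The centralizer of $\varphi(P_F)$ in $\wh G$ is $\wh G^0$. An element of $\wh G$ that centralizes both $\varphi(P_F)$ and $\wh S$ lies in $\wh T$.
\end{lemma}

\begin{proof}
By (K1) and the conjugacy of maximal tori, each component of the centralizer meets the normalizer of $\wh T$. So we must show that an element $\sigma\in\Omega$ fixing $\wh\theta|_{P_F}$ lies in $\Omega(G^0)$. Let $E$ be the splitting field of $T$, and put $\chi_j=\phi_j\circ\Nm_{E/F}$ on $T(E)$. By class field theory, $\sigma$ fixes $\prod_j\chi_j$ on $T(E)_{0+}$.

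Suppose that $\sigma\in\Omega(G^{i+1})$ and $G^i\neq G^{i+1}$; we show that $\sigma\in\Omega(G^i)$. For $j>i$, the character $\chi_j$ kills the coroots of $G^j$, because $\phi_j$ is normalized. Hence $\sigma$ fixes $\chi_j$. For $j<i$, the character $\chi_j$ is trivial on $T(E)_{r_i}$. Therefore $\sigma$ fixes $\chi_i$ on $T(E)_{r_i}$.

On $\mathfrak t(E)_{r_i}/\mathfrak t(E)_{r_i+}$, this character is $Y\mapsto\psi(\operatorname{Tr}_{E/F}\langle X_i^*,Y\rangle)$, where $X_i^*$ is the generic element attached to $\phi_i$ and $\psi$ is the fixed additive character. By tameness, $\psi\circ\operatorname{Tr}_{E/F}$ is trivial on $\mathfrak p_E$ but not on $\mathcal O_E$. So $\sigma$ fixes the reduction $\ol X_i^*\in X^*(T)\otimes\ol\F_q$ of $X_i^*$, rescaled to depth zero. Yu's condition GE2 \cite[\S8]{Yu01} says that the stabilizer of $\ol X_i^*$ in $\Omega(G^{i+1})$ is $\Omega(G^i)$. (The variant recalled in \cite[\S8.1]{CF26a} implies this too.) Descending induction on $i$ proves the first claim.

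As $T$ is maximally unramified in $G^0$, inertia preserves a positive system of roots of $\wh G^0$. Thus no root of $\wh G^0$ is trivial on $\wh S$. The centralizer of the torus $\wh S$ in $\wh G^0$ is connected, so it is $\wh T$.
\end{proof}

\begin{remark}\label{rem:intrinsic}
By (K2) and Lemma \ref{lem:centralizer}, the parameter $\varphi$ determines $\wh T$ with its roots and its $W_F$-action. Hence it determines $\Phi_M$, $\wh T'$ and $n$. These three objects are unchanged by pullback.

They are also unchanged by descent. Suppose that $\varphi=\ld j_{H,G}\circ\varphi_H$. The torus $(Z(\wh H)^{I_F})^\circ$ lies in $\wh S$ and has centralizer $\wh H$. So $\wh S$ and its centralizer lie in $\wh H$. It follows that $\varphi$ and $\varphi_H$ have the same $\wh S$ and $\wh T$, and that $\Phi_M$ consists of roots of $H$.
\end{remark}

\subsection{Enlarging the center}
The next reduction is also used in \cite[\S10.3]{CF26a}. We give a proof, since we need it for every odd $p$.

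\begin{lemma}\label{lem:center}
Embed $Z(G)$ in a tame induced torus $\wt Z$, and put $\wt G=(G\times\wt Z)/Z(G)$. Then $\Psi$ is a pullback of a Yu datum for $\wt G$.
\end{lemma}

\begin{proof}
Put $\wt G^i=G^i\wt Z$ and $\wt T=T\wt Z$. Commutators in $\wt G^i(F)$ come from the simply connected cover of $G^i_{\der}$, so $\phi_i$ kills them. It also kills $G^i(F)\cap\wt G^i(F)_{x,r_i+}=G^i(F)_{x,r_i+}$. As $k^\times$ is divisible, $\phi_i$ extends to a character $\wt\phi_i$ of $\wt G^i(F)$ of the same depth, which is again normalized. We extend a trivial character trivially.

We check genericity. In depth $r_i$, the character $\wt\phi_i$ is represented by some $Y\in\wt{\mathfrak t}^*_{-r_i}$, extended by zero on the root spaces. Its restriction to $\mathfrak t$ is congruent to $X_i^*$ modulo $\mathfrak t^*_{(-r_i)+}$. The map $\wt{\mathfrak t}^*\to\mathfrak t^*$ is surjective on each filtration step; this is clear over a splitting field, and it descends by tameness. So we may arrange that $Y|_{\mathfrak t}=X_i^*|_{\mathfrak t}$. Then $Y$ and $X_i^*$ agree on each $d\alpha^\vee(1)$, so $Y$ is $\wt G^i$-invariant and satisfies GE1. The stabilizer of its reduction lies in that of $\ol X_i^*$, which gives GE2.

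Finally, $K=G^0(F)_{[x]}/G^0(F)_{x,0+}$ is normal in the corresponding group $\wt K$, and the image $A$ of $\wt Z(F)$ is central of finite index in $\wt K$. Extend $\tau$ to $AK$ by a character of $A$, and let $\wt\tau$ be an irreducible quotient of the representation induced to $\wt K$. Then $\wt\tau|_K$ is a sum of conjugates of $\tau$, including $\tau$. So $\wt\tau$ is cuspidal, and it completes the datum.
\end{proof}

\subsection{The group $D(T)$}
By definition, $D(T)$ is the image of $H^1(W_F/I_F,\wh T_{\sic}^{I_F})$ in $H^1(W_F,\wh T)$. Put $B=(\wh T')^{I_F}$.

\begin{lemma}\label{lem:D}
\begin{enumerate}
\item The group $B$ is finite and killed by $n$, and $D(T)$ is the image of $H^1(W_F/I_F,B)$.
\item Restriction to $W_{F_m}$ kills $D(T)$ if and only if $N(T)\mid m$. There is a single $\delta\in D(T)$ that is killed exactly for these $m$. Every prime factor of $N(T)$ divides $|D(T)|$.
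\item $N(T)$ divides the integer $N$ of \cite[Theorem 10.2.1(B)]{CF26a}.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $1+w+\dots+w^{n-1}=0$ on $\Z\Phi_M$, which gives the first claim of (1). For the second we argue as in \cite[\S10.3]{CF26a}. The torus $U=\wh T_{\sic}/\wh T'$ is dual to $Z(M)/Z(G)$. Since $M$ becomes a Levi subgroup over an unramified extension, $X_*(U)$ has a basis of simple roots permuted by $I_F$. So $U^{I_F}$ is connected, and $\wh T_{\sic}^{I_F}$ maps onto it. Since $T$ is elliptic, $u-1$ is surjective on $U^{I_F}$. Now (1) follows from the long exact sequence.

By (1), every $\delta\in D(T)$ dies over some $F_m$. If $\delta$ has $\ell$-power order, restriction and corestriction show that it dies over $F_m$ exactly when it dies over $F_{m_\ell}$. The set of such $m$ thus consists of the multiples of a power of $\ell$. Choose for each $\ell$ a character for which this power is largest, and take the product. This proves (2).

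The integer $N$ is the least for which $H^1(W_F/I_F,B)\to H^1(W_{F_N}/I_F,B_1)$ vanishes, where $B_1$ is the group of inertia invariants in the dual of $T/Z(M)^\circ_{\mathrm{red}}$. The map $B\to\wh T$ factors through $B_1$, so (3) follows.
\end{proof}

\section{Sharp bounds on the index}\label{sec:bounds}

In this section $k$ has characteristic $0$. For $k=\ol\F_{\ell_0}$, one removes the $\ell_0$-part of $N(T)$.

\subsection{A bound in terms of the rank}
Put $d(m)=[\Q(\mu_m):\Q]$. Let $b(\ell)$ be the number of eigenvalues of $w$ on $X_*(T')$, with multiplicity, whose order is a power of $\ell$. Recall that $1$ is not an eigenvalue.

\begin{prop}\label{prop:rank}
If $\ell\mid N(T)$, then $d(N(T)_\ell)\le b(\ell)$. In particular,
\[
\sum_{\ell\mid N(T)}d(N(T)_\ell)\le\rk M_{\der}.
\]
\end{prop}

\begin{proof}
Let $a\ge0$ be least with $d(\ell^{a+1})>b(\ell)$. We must show that $N(T)_\ell\mid\ell^a$.

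Put $Y=X_*(T')\otimes\Z_\ell$, so that $B_\ell$ is dual to $Y_w$. For $0\le j\le a$, let $Y_j$ be the saturation of $(w^{\ell^j}-1)Y$. The sum $1+w+\dots+w^{\ell^j-1}$ kills $Y/Y_j$, so $\ell^jY_w$ lies in the image of $(Y_j)_w$. The length of $(Y_j)_w$ is $v_\ell(\det(1-w\mid Y_j))$. This is the number of cyclotomic factors of the characteristic polynomial of $w$ whose order is $\ell^i$ with $i>j$. Hence
\begin{equation}\label{eq:length}
\operatorname{length}(\ell^jB_\ell)\le b(\ell)/d(\ell^{j+1})<\ell^{a-j}.
\end{equation}
Only the summand $B'$ of $B_\ell$ on which $u-1$ is nilpotent contributes to $H^1(W_F/I_F,B_\ell)$. Write
\[
\nu_{\ell^a}=\sum_{i=1}^{\ell^a}\binom{\ell^a}{i}(u-1)^{i-1}.
\]
If $v_\ell(i)=a-j$, then the binomial coefficient is divisible by $\ell^j$, and $i-1\ge\ell^{a-j}-1$. By \eqref{eq:length}, every term kills $B'$. So restriction to $W_{F_{\ell^a}}$ kills $D(T)_\ell$.
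\end{proof}

\subsection{Classical and exceptional groups}

\begin{example}\label{ex:classical}
Let $G$ be an inner form of $\mathrm{GL}_r$. Then $T(F)=E^\times$, where $E/F$ has ramification index $e$ and residue degree $f$, and $D(T)$ consists of the unramified characters of order dividing $e$. Norms from $T(F_m)$ have valuations $(m/\gcd(m,f))\Z$. Hence $N(T)=\prod_{\ell\mid e}r_\ell$.

Let $G$ be a nonabelian unitary, symplectic or special orthogonal group. Then $T=\prod_i\Res_{E_i/F}\mathrm U_1(L_i/E_i)$ for quadratic extensions $L_i/E_i$. A factor with $L_i/E_i$ unramified contributes nothing to $(X_w)^u$. A factor with $L_i/E_i$ ramified contributes $\F_2[u]/(u^{f_i}-1)$ to $X_w$, where $f_i$ is the residue degree of $E_i/F$. For $m$ a power of $2$ we have $\nu_m\equiv(u-1)^{m-1}\bmod2$. So $N(T)$ divides the largest of the numbers $2(f_i)_2$ over the ramified factors, with equality for the adjoint group $\mathrm{SO}_{2r+1}$.

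If there is no ramified factor, then $N(T)=1$. This is always so for unramified unitary groups. On restricting to derived groups, we also get $N(T)=1$ for all forms of $\mathrm{SL}_r$ that split over an unramified extension, which recovers \cite[Theorem 10.4.3]{CF26b}.

Finally, take $G=\mathrm{SO}_{2r+1}$ with $r\ge2$ a power of $2$. Let $T$ have one factor, with $L_1/E_1$ unramified and $e(E_1/F)=2$. Then $N(T)=1$. On the other hand $B=B_1\cong\F_2[u]/(u^{r/2}-1)$, so the integer of Cotner--Feng is $N=r$.
\end{example}

To produce tori we use \cite{Rag04}: in a split group, every continuous homomorphism from the Galois group to $\Omega$ arises from a maximal torus.

\begin{prop}\label{prop:exceptional}
Let $G$ be absolutely simple of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$, and split over an unramified extension. Then $N(T)$ is at most $4$, $8$, $12$, $8$ or $16$ respectively. Each bound is attained in the split adjoint group, provided that $\mu_3\subset F$ in type $E_6$.
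\end{prop}

\begin{proof}
Since $N(T)\mid N(T_{\ad})$, we may assume that $G$ is adjoint. Write $N=N(T)$, and let $Q\subset X$ be the coroot lattice. We have $w\in\Omega$. Let $J(\ell)$ be the parabolic subsystem in whose Weyl group $w_\ell$ is elliptic. Then
\begin{equation}\label{eq:J}
b(\ell')\le\rk G-\rk J(\ell)\qquad(\ell'\ne\ell).
\end{equation}
The module $X_w\otimes\Z_\ell$ is a summand of $X_{w_\ell}\otimes\Z_\ell$. So if $\ell\mid N$, then $X_{w_\ell}$ has $\ell$-torsion.

Put $J=J(\ell)$. The lattice $X$ maps onto the coweight lattice $X_J$, so $(1-w_\ell)X=(1-w_\ell)X_J$. If all components of $J$ have type $A$, then $w_\ell$ is a Coxeter element of $J$ and this lattice is the coroot lattice $Q_J$. In that case the torsion of $X_{w_\ell}=X/Q_J$ embeds in $X/Q$, because $Q/Q_J$ is free. Thus, if $\ell$ divides $N$ but not $|X/Q|$, then $J(\ell)$ has a component not of type $A$.

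For odd $\ell$, such a component is $G_2$, $F_4$, $E_6$ or $E_8$, since the other types have no elliptic elements of odd order. Moreover $\ell-1$ divides its rank and $\ell$ divides the order of its Weyl group. If $\ell\ge5$, this forces $\ell=5$ and $J(5)=E_8$. Then $N=5$ by \eqref{eq:J} and Proposition \ref{prop:rank}. If $N$ is a power of $2$, the bounds follow from Proposition \ref{prop:rank}. So assume that $N=N_2N_3$ with $N_3>1$.
\begin{itemize}
\item In types $G_2$ and $F_4$ we have $J(3)=\Phi$, so $N=3$.
\item In type $E_6$, Proposition \ref{prop:rank} gives $N\le12$ or $N=24$. If $N=24$, then $b(2)\ge4$, so $J=J(3)$ has type $A_2$. With roots of squared length $2$, each nonzero class of $X_J/Q_J$ contains a vector of squared length $2/3$, whereas the minimum on $X$ is $4/3$. So $X/Q_J$ is torsion-free, a contradiction.
\item In type $E_8$ we have $\rk J(3)\ge6$, so $N_2\le4$. If $N_3=3$, then $N\le12$. If $N_3=9$, then $b(3)\ge6$. So $J(2)$ has rank at most $2$, hence type $A$, and $N=9$.
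\item In type $E_7$ we have $J=J(3)=E_6$, so $N_2\le2$. The module $X_{w_3}\otimes\Z_3$ has rank $1$ and torsion subgroup $Q_J/(1-w_3)X_J$. The eigenvalues of $w_3$ on $X_J$ all have order $3$ or all have order $9$, so this subgroup is $\F_3^2$ or $0$. By ellipticity, $u$ acts as $-1$ on the free quotient of $X_w\otimes\Z_3$. So the elements fixed by $u^3$ lie in an $\F_3$-space of dimension at most $2$, and $\nu_3=(u-1)^2$ kills them. Hence $N\le6$.
\end{itemize}

For sharpness outside type $E_6$, take $w=-1$, so that $X_w=X/2X$. In types $G_2$, $E_7$ and $E_8$, choose a subsystem $A_m$ with $m=2$, $4$ and $8$. Let $u$ be the cycle $(1\,2\cdots m)\in S_{m+1}$, and put $\beta=e_m-e_{m+1}$. Then $\langle\beta,\nu_m\beta^\vee\rangle=m+1$ is odd, so $N\ge2m$. In type $F_4$, take $u$ with $u^4=-1$. Then $X\cong\Z[\zeta_8]$ and $\nu_4\neq0$ on $X/2X$, so $N\ge8$.

In type $E_6$, let $w$ be a Coxeter element of the subsystem $A_5\times A_1$. Then $|X_w|=12$, and $w^2$ is a Coxeter element of a subsystem $A_2\times A_2$. The orthogonal subsystem is a third $A_2$, on which $w=-1$. Let $u$ be a reflection in this third $A_2$. The $2$-part of $X_w$ is its coroot lattice modulo $2$, on which $1+u\ne0$. The $3$-part is $X/Q$, on which $u$ is trivial. So $12\mid N$.
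\end{proof}

\section{A sharp characterization}\label{sec:main}

\subsection{The main theorem}\label{ss:hyp}
Fix a set of primes $\cS$ containing $p$, and a bound, possibly infinite, on the semisimple rank. Suppose that for each reductive group within this bound, over each tame extension of $F$, we are given a semisimple L-parameter $\rho(\pi)$ for every non-singular $\pi=\pi(\Psi)$. We state the hypotheses over $F$ and impose them over all these extensions.
\begin{enumerate}
\item For tori, $\rho$ is given by class field theory.
\item Let $Z$ be the maximal central torus of $G$. The image of $\rho(\pi)$ in $\ld Z=\ld G/\wh G_{\der}$ is the parameter of the character by which $Z(F)$ acts on $\pi$.
\item In the situation of (K3), $\rho(\pi(\Psi))\sim\ld f\circ\rho(\pi(\wt\Psi))$.
\item In the situation of (K5), if $[E:F]\notin\cS$, then $\rho(\pi(\Psi))|_{P_F}\sim\rho(\pi(\Psi_E))|_{P_F}$.
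\item If $T$ is not totally ramified, there is a descent $(H,\Psi_H)$ with $H\ne G$ and the following property. The parameters $\rho(\pi(\Psi))$ and $\ld j_{H,G}\circ\rho(\pi(\Psi_H))$ have representatives that agree on $I_F$ and that, if the connected centralizer of this restriction is a torus, induce the same action of $W_F$ on it.
\end{enumerate}
These are the hypotheses of \cite[Theorem 10.2.1]{CF26a}, restricted to non-singular data and with (5)(b) omitted.\footnote{As in \cite[\S1.4.1]{CF26a}, the datum in their hypothesis (5) is understood to be one of those supplied by their Theorem 9.3.3.} By (K1)--(K5) they hold for $\rho^{\Kal}$; for (2), note that $\ld j_{T,G}$ is built from coroots and Tits lifts.

\begin{defn}\label{def:accessible}
The datum $\Psi$ is \emph{accessible} if no prime factor of $n\,[F(\mu_n):F]$ lies in $\cS$.
\end{defn}

This is the standing condition in \cite[Theorem 10.2.1]{CF26a}. It persists when $F$ is enlarged and $n$ is replaced by a divisor. It cannot be dropped (Remark \ref{rem:accessible}).

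\begin{thm}\label{thm:main}
Suppose that $\rho$ satisfies (1)--(5), and let $\Psi$ be non-singular and accessible. Then there is $\delta\in D(T)$ with
\[
\rho(\pi(\Psi))\sim\ld j_{T,G}\circ\ld(\theta\delta).
\]
This parameter is irreducible, and its restriction to $W_{F_{N(T)}}$ is conjugate to that of $\rho^{\Kal}(\Psi)$.
\end{thm}

\subsection{Proof of Theorem \ref{thm:main}}
Put $\pi=\pi(\Psi)$. We first prove that
\begin{equation}\label{eq:claim}
\rho(\pi)\sim c\varphi\quad\text{for a cocycle }c\colon W_F/I_F\to\wh T^{I_F}.
\end{equation}
As in \cite[\S10.3]{CF26a}, we use lexicographic induction on $(\dim G_{\der},n)$, over all base fields. The case of tori is (1).

\subsubsection{Descent}
Suppose that $T$ is not totally ramified, and take $(H,\Psi_H)$ as in (5). By Remark \ref{rem:intrinsic}, the datum $\Psi_H$ is accessible and has the same $\wh T$. By induction, $\ld j_{H,G}\circ\rho(\pi(\Psi_H))$ is represented by $\varphi'=c'\varphi$, with $c'$ as in \eqref{eq:claim}. By (K2) and (5), we may assume that $\rho(\pi)$ and $\varphi'$ agree on $I_F$ and act in the same way on $\wh S$. Then $\rho(\pi)(\gamma)\varphi'(\gamma)^{-1}$ centralizes $\varphi(I_F)$ and $\wh S$ for each $\gamma\in W_F$. By Lemma \ref{lem:centralizer} it lies in $\wh T^{I_F}$, which proves \eqref{eq:claim}.

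\subsubsection{Wild inertia}
Suppose now that $T$ is totally ramified and $G\ne T$. Then $G^0=T$ and $n>1$. We claim that $\rho(\pi)|_{P_F}\sim\varphi|_{P_F}$. By (4) and (K5), we may check this after a cyclic extension of prime degree outside $\cS$ over which $T$ stays elliptic.

The torus stays totally ramified, hence elliptic, over unramified extensions. By accessibility we may therefore assume that $\mu_n\subset F$, so that $u$ and $w$ commute on $\Z\Phi$. After a further unramified extension of degree dividing a power of $n$, the order of $u$ on $\Z\Phi$ is prime to $n$.

Let $\ell\mid n$, and let $E/F$ be cut out by the character $W_F\to\Z/\ell$ with $s\mapsto1$ and $\Fr\mapsto-1$. Then $W_E$ contains $s\Fr$, whose image $wu$ generates $\langle w,u\rangle$. So $T_E$ is elliptic. Since $E/F$ is ramified, the integer $n$ attached to $\Psi_E$ divides $n/\ell$. The claim follows by induction.

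\subsubsection{Tame inertia}
We may now assume that $\rho(\pi)=\varphi$ on $P_F$. By Lemma \ref{lem:centralizer}, $\rho(\pi)=c\varphi$ for a cocycle $c\colon W_F/P_F\to\wh T$. By (2), we can change $c$ by a coboundary so that it takes values in the torus $\wh T\cap\wh G_{\der}$. The endomorphism $w-1$ of this torus is surjective, so a further coboundary gives $c(s)=1$. This completes the proof of \eqref{eq:claim}.

\subsubsection{The center}
Suppose that $Z=Z(G)$ is an induced torus. Then $\wh T_{\sic}$ is the kernel of $\wh T\to\wh Z$. Since $\wh Z^{I_F}$ is connected, the sequence
\[
1\to\wh T_{\sic}^{I_F}\to\wh T^{I_F}\to\wh Z^{I_F}\to1
\]
is exact. By (2) and the injectivity of inflation, $c$ dies in $H^1(W_F/I_F,\wh Z^{I_F})$. So its class lies in $D(T)$. The general case follows from Lemma \ref{lem:center}, (3) and (K3), since $G$ and $\wt G$ have the same $\wh T_{\sic}$.

Finally, $c\varphi$ and $\varphi$ have the same restriction to $I_F$ and the same connected centralizer $(\wh S^{W_F})^\circ$. By \cite[Lemma 10.1.9]{CF26a}, a parameter is irreducible exactly when it is semisimple on $I_F$ and its centralizer is finite modulo $Z(\wh G)^{W_F}$. So $c\varphi$ is irreducible. \qed

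\subsection{Twisting Kaletha's parametrization}\label{ss:twist}
For the rest of this section, $k$ has characteristic $0$. Then $\rho^{\Kal}(\Psi)$ depends only on $\pi(\Psi)$ \cite[Remark 7.2.14]{CF26a}. The \emph{label} of a root $\alpha\in\Phi$ is the character $\alpha^\vee\circ\wh\theta$ of $P_F$. Labelling is equivariant for the Weil group, which acts on characters of $P_F$ by conjugation. We say that $p$ is \emph{very good} if it is good for $G$ and prime to $|\pi_1(G_{\ad})|$.

\begin{lemma}\label{lem:exist}
If $p$ is very good for $G$, then every tame elliptic maximal torus $T\subset G$ is the torus of a toral datum whose roots have distinct labels.
\end{lemma}

\begin{proof}
Let $E$ split $T$. The roots $\alpha\ne\beta$ have the same label exactly when $\theta$ kills $\Nm_{E/F}((\alpha^\vee-\beta^\vee)(1+\mathfrak p_E))$. This compact group is Zariski dense in a nontrivial torus, so it is infinite. Hence the characters that kill it form a subgroup of infinite index. No group is a finite union of subgroups of infinite index \cite{Neu54}, so some $\theta$ has distinct labels. These labels are nontrivial, as $\alpha$ and $-\alpha$ have inverse labels. The Howe factorization \cite[Proposition 3.6.7]{Kal19} of $\theta$ is then a normalized Yu datum with $G^0=T$.
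\end{proof}

Fix a toral datum $\Psi_*$ over $F$ with distinct labels, and mark the objects attached to it with a subscript $*$. Put $\Lambda_*=\Z\Phi_{M_*}$, and fix a class $c\in H^1(W_F,\wh T'_*)$.

Let $\Psi$ be any non-singular datum for any group over an extension $E$ of $F$. The group $W_E$ acts on homomorphisms $\iota\colon\Lambda_*\to\Z\Phi$ by conjugation. For $E'\supset E$, let $\cI_{E'}(\Psi)$ be the set of those $\iota$ such that
\begin{enumerate}[label=(\roman*)]
\item $\iota$ sends each root in $\Phi_{M_*}$ to a root with the same label, and
\item the stabilizer of $\iota$ in $I_{E'}$ fixes no nonzero vector of $\Lambda_*$.
\end{enumerate}
The set $\cI_E(\Psi)$ is finite and $W_E$-stable. The sum of its elements thus defines a $W_E$-equivariant homomorphism $\iota_\Psi\colon\wh T'_*\to\wh T_{\sic}$. We put
\[
\rho_c(\pi(\Psi))=\iota_\Psi(c|_{W_E})\cdot\rho^{\Kal}(\Psi).
\]
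By Remark \ref{rem:intrinsic} this depends only on $\rho^{\Kal}(\Psi)$, hence only on $\pi(\Psi)$. It normalizes a maximal torus, so it is semisimple.

\begin{prop}\label{prop:twist}
\begin{enumerate}[label=(\alph*)]
\item $\rho_c(\pi(\Psi_*))=c\,\rho^{\Kal}(\Psi_*)$.
\item $\rho_c$ satisfies (1)--(3), and $\rho_c(\pi(\Psi))\sim\ld j_{H,G}\circ\rho_c(\pi(\Psi_H))$ for every descent. If $c$ is trivial on $P_F$, then $\rho_c$ satisfies (4).
\item Suppose that $I_F$ acts on $\Lambda_*$ through a group of prime power order $n_*>1$ that acts freely on nonzero vectors. Then $\cI_{E'}(\Psi)$ is empty if $n_*\mid e(E'/F)$, and equals $\cI_E(\Psi)$ otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
As the labels are distinct, $\cI_F(\Psi_*)$ consists of the inclusion alone. This gives (a).

The twist comes from the simply connected cover of $\wh G_{\der}$, so it affects neither tori nor central characters. A pullback preserves the labelled root system, which gives (3). If $\iota\in\cI_E(\Psi)$ and $\alpha\in\Phi_{M_*}$, then (ii) shows that $\iota(\alpha)$ has average zero under an open subgroup of $I_E$, hence under $I_E$. So $\iota$ takes values in $\Z\Phi_M$. By Remark \ref{rem:intrinsic}, $\cI_E(\Psi)=\cI_E(\Psi_H)$ for every descent. If $c$ is trivial on $P_F$, then $\rho_c$ and $\rho^{\Kal}$ agree there. This proves (b).

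In (c), condition (ii) says that the index in $I_F$ of the stabilizer is not divisible by $n_*$. Since $I_F/P_F$ is procyclic, passing from $E$ to $E'$ replaces this index by its least common multiple with $e(E'/F)$. As $n_*$ is a prime power, the claim follows.
\end{proof}

\subsection{Optimality}

\begin{thm}\label{thm:optimal}
Suppose that $k$ has characteristic $0$ and $p$ is very good for $G$. Let $T$ be a tame elliptic maximal torus, and choose $\Psi$ as in Lemma \ref{lem:exist}. For each $\delta\in D(T)$ there is a parametrization $\rho$, satisfying all the hypotheses of \cite[Theorem 10.2.1]{CF26a} with $\cS=\{p\}$ and no bound on the rank, such that
\[
\rho(\pi(\Psi))\sim\ld j_{T,G}\circ\ld(\theta\delta).
\]
Distinct $\delta$ give non-conjugate parameters. For a suitable $\delta$, this parameter agrees with $\rho^{\Kal}(\Psi)$ on $W_{F_m}$ only when $N(T)\mid m$.
\end{thm}

\begin{proof}
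By Lemma \ref{lem:D}(1), $\delta$ is the image of a class $c\in H^1(W_F/I_F,B)$. Take $\Psi_*=\Psi$, and put $\rho=\rho_c$ on non-singular representations. By Proposition \ref{prop:twist}, it has the required value and satisfies (1)--(5). It also satisfies (5)(b) of loc.\ cit., with trivial central cocycle.

The hypotheses of loc.\ cit.\ also involve singular representations. For each of these, choose a torus-character pair $(T_1,\theta_1)$, extend $\theta_1$ to $T_1(F)$, and take the parameter $\ld j_{T_1,G}\circ\ld\theta_1$. It has the correct central character. Now $\rho|_{I_F}$ is the inertial parametrization $\rho_I^{\Kal}$ of \cite{CF26a} on all representations. For singular data, (5)(a) and (5)(b) are vacuous by \cite[Lemmas 10.1.9 and 10.1.11]{CF26a}. The remaining conditions concern inertia only, and hold by \cite[Lemma 7.4.1 and Theorem 9.3.3]{CF26a}.

An element conjugating one of the twisted parameters to another, over any $F_m$, centralizes $\varphi(P_F)$. By Lemma \ref{lem:centralizer} it lies in $\wh T$. So two of them are conjugate over $F_m$ exactly when the two characters have the same class in $H^1(W_{F_m},\wh T)$. Now apply Lemma \ref{lem:D}(2).
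\end{proof}

In this proof, any semisimple parameter with the correct inertial restriction and central character could be used for a singular representation. So the hypotheses determine nothing further in the singular case.

\begin{remark}\label{rem:accessible}
Theorem \ref{thm:main} fails without accessibility, even for $\cS=\{p\}$. Take $F=\Q_3$, and let $\Psi_*$ belong to a totally ramified torus of $\mathrm{PGL}_7$. Here $n_*=7$ and $[F(\mu_7):F]=6$. There are infinitely many possibilities for $c|_{P_F}$, so we can choose $c$ with $c\varphi_*|_{P_F}\not\sim\varphi_*|_{P_F}$. Use $\rho_c$ over the fields whose residue degree is prime to $3$, and $\rho^{\Kal}$ over the others. The extensions allowed in (4) preserve these two classes of fields. A field of the first class does not contain $\mu_7$, so it has no ramified cyclic extension of degree $7$. Hence (4) holds by Proposition \ref{prop:twist}(c), and the other hypotheses hold by Proposition \ref{prop:twist}(b).
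\end{remark}

\section{Functoriality on the whole Weil group}\label{sec:full}

\subsection{Elementwise conjugacy}
The field $k$ is again arbitrary. Let $\Psi$ be toral, and let $E/F$ be cyclic of prime degree $\neq p$. A \emph{base change} of $\Psi$ is a Levi subgroup $L\subset G_E$ together with a toral datum $\Psi'$ for $L$ such that
\[
\rho^{\Kal}(\Psi)|_{W_E}\sim\ld j_{L,G}\circ\rho^{\Kal}(\Psi').
\]
Base changes exist. Let $L$ be the centralizer of the maximal split subtorus of $T_E$. Use the groups $L\cap G^i_E$ and the restrictions of the characters $(\phi_i)_E$, which are generic by \cite[Lemmas 8.1.1, 8.1.2 and 9.3.1]{CF26a}. For any choice of depth zero character, the two sides agree on $P_F$. By Lemma \ref{lem:centralizer} they differ by a tame cocycle in $\wh T$, and this can be absorbed into the depth zero character.

For any base change, Lemma \ref{lem:centralizer} identifies the tori $\wh T$ attached to $\Psi$ and $\Psi'$. As in Remark \ref{rem:intrinsic}, every root whose $I_E$-orbit has sum zero is a root of $L$. Such roots lie in $\Phi_M$, so the integer $n$ attached to $\Psi'$ divides $n/\gcd(n,e(E/F))$.

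We now consider two stronger hypotheses.
\begin{enumerate}
\item[(4*)] If $\Psi$ is toral and $E/F$ is cyclic of prime degree outside $\cS$, then $\rho(\pi(\Psi))|_{W_E}\sim\ld j_{L,G}\circ\rho(\pi(\Psi'))$ for some base change $(L,\Psi')$.
\item[(5*)] If $T$ is not totally ramified, then $\rho(\pi(\Psi))\sim\ld j_{H,G}\circ\rho(\pi(\Psi_H))$ for some descent with $H\ne G$.
\end{enumerate}
A cocycle $c$ with values in a torus $U$ is \emph{locally trivial} if $c(\gamma)\in(\gamma-1)U$ for all $\gamma\in W_F$. Equivalently, $c(\gamma)$ is killed by every character of $U$ fixed by $\gamma$. This depends only on the class of $c$.

\begin{lemma}\label{lem:R}
Let $S$ be an $F$-torus. Every locally trivial class in $H^1(W_F,\wh S)$ is zero if $\dim S\le2$, or if $S$ is an elliptic maximal torus of a general linear, projective linear, unitary, symplectic or special orthogonal group.
\end{lemma}

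\begin{proof}
Let $c$ be locally trivial, with character $\delta$. If $\lambda$ is a cocharacter of $S$ defined over $E$, then $\delta\circ\Nm_{E/F}\circ\lambda$ has parameter $\lambda\circ c|_{W_E}=1$. So $\delta$ kills the subgroup generated by all the $\Nm_{E/F}(\lambda(E^\times))$. For the tori of the listed groups, this subgroup is $S(F)$ by Hilbert's Theorem 90. In general it is the group of points R-equivalent to $1$, which is the image of the quasi-trivial torus in a flasque resolution \cite[Th\'eor\`eme 2]{CTS77}. Tori of dimension at most $2$ are rational \cite[\S4.9]{Vos98}, so all their points are R-equivalent.
\end{proof}

\begin{thm}\label{thm:full}
Suppose that $\rho$ satisfies (1)--(4), (4*) and (5*). Let $\Psi$ be non-singular and accessible. Then $\rho(\pi(\Psi))\sim c\varphi$ for a cocycle $c\colon W_F/I_F\to B$ that is locally trivial in $\wh T'$.

In particular, $\rho(\pi(\Psi))(\gamma)$ is $\wh G$-conjugate to $\varphi(\gamma)$ for every $\gamma\in W_F$. If $T$ or $T'$ is as in Lemma \ref{lem:R}, then $\rho(\pi(\Psi))\sim\varphi$.
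\end{thm}

\begin{proof}
Hypothesis (5*) implies (5), so Theorem \ref{thm:main} applies. By (5*), Remark \ref{rem:intrinsic} and induction on $\dim G_{\der}$, we may assume that $T$ is totally ramified. Then $\Psi$ is toral. By Lemma \ref{lem:center} and (3), we may also assume that $Z=Z(G)$ is an induced torus, so that $\wh T'=\ker(\wh T\to\wh Z)$. Theorem \ref{thm:main} gives a cocycle $c$ with values in $B$.

For each $\gamma$, the group $\wh Z^\gamma$ is connected, so $\wh T^\gamma$ maps onto it. Hence $(\gamma-1)\wh T\cap\wh T'=(\gamma-1)\wh T'$. It therefore suffices to prove that $c$ is locally trivial in $\wh T$.

For a toral datum, the class $[c]\in H^1(W_F,\wh T)$ is unique, by Lemma \ref{lem:centralizer}. So (4*) says that $[c]|_{W_E}$ is the class attached to the accessible datum $\Psi'$. Iterating, and using Lemma \ref{lem:D}(1), we obtain
\begin{equation}\label{eq:tower}
\frac{n}{\gcd(n,e(E/F))}\cdot[c]|_{W_E}=0
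\end{equation}
whenever $E/F$ is a tower of cyclic extensions of prime degrees outside $\cS$.

Fix $\gamma\in W_F$. We may assume that $\gamma\notin I_F$, since $c$ is trivial on $I_F$. We must show that $[c]_\ell$ dies on $\langle\gamma\rangle\cong\Z$ for each $\ell\mid n$. Put $K=F(\mu_\ell)$ and $m=[K:F]$. The Galois group of the maximal pro-$\ell$ extension of $K$ is $\Z_\ell\rtimes\Z_\ell$, with inertia as the first factor. The closed subgroup generated by $n\Z_\ell$ and the image of $\gamma^m$ is open, and it meets inertia in $n\Z_\ell$. Let $E$ be its fixed field. Then $\gamma^m\in W_E$ and $e(E/F)=n_\ell$.

Open subgroups of pro-$\ell$ groups are subnormal, so $E/K$ is a tower of cyclic extensions of degree $\ell$. By accessibility, \eqref{eq:tower} applies to $E$. Thus $[c]_\ell$ dies on $\langle\gamma^m\rangle$. Since $m$ is prime to $\ell$, it dies on $\langle\gamma\rangle$.

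The remaining claims follow from the definition of local triviality and Lemma \ref{lem:R}.
\end{proof}

In characteristic $0$, the two parameters therefore become isomorphic under every representation of $\ld G$. In particular they have the same L-factors and $\varepsilon$-factors.

\subsection{The groups for which functoriality suffices}
From now on, $k$ has characteristic $0$ and $\cS=\{p\}$. Put $X'=X_*(T')$.

\begin{lemma}\label{lem:exotic}
Let $p$ be very good for $G$. Suppose that $w$ and $u$ generate an abelian $\ell$-group of automorphisms of $X'$, in which $\langle w\rangle$ acts freely on nonzero vectors. Suppose that $t\colon X'\to\Z/\ell$ is a homomorphism, invariant under $w$ and $u$, which kills the fixed vectors of every $w^ju$ but does not kill the image of $(X_w)^u$. Then some $\rho$ satisfying (1)--(4), (4*) and (5*) differs from $\rho^{\Kal}$ at a datum with torus $T$.
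\end{lemma}

\begin{proof}
Regard $t$ as an element of order $\ell$ in $(\wh T')^{W_F}$, and let $c$ be the unramified homomorphism with $c(\Fr)=t$. Let $\gamma\in I_F\Fr^m$. If $\ell\mid m$, then $c(\gamma)=1$. Otherwise the image of $\gamma$ generates the same group as some $w^ju$. So $c$ is locally trivial.

Choose $\Psi_*$ with torus $T$ by Lemma \ref{lem:exist}, and take $\rho=\rho_c$. By \eqref{eq:weak}, the image of $c$ in $H^1(W_F,\wh T)$ is nonzero. So $\rho_c(\pi(\Psi_*))\not\sim\rho^{\Kal}(\Psi_*)$, by Proposition \ref{prop:twist}(a) and Lemma \ref{lem:centralizer}. By Proposition \ref{prop:twist}(b), only (4*) remains to be checked.

Let $\Psi$ be toral over $E$, with a base change $(L,\Psi')$ over $E'$. The elements of $\cI_{E'}(\Psi)$ send roots to roots of $I_{E'}$-average zero, and these are roots of $L$. Hence $\cI_{E'}(\Psi')=\cI_{E'}(\Psi)$. If $n_*\nmid e(E'/F)$, this set is $\cI_E(\Psi)$ by Proposition \ref{prop:twist}(c), so the two twists agree. Otherwise the set is empty, and $I_{E'}$ acts trivially on $\wh T'_*$. The unramified cocycle $c|_{W_{E'}}$ is then a coboundary, by local triviality at a Frobenius element. So both twists are trivial.
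\end{proof}

\begin{thm}\label{thm:classification}
Let $G$ be split, simple and adjoint, with $p\nmid|\Omega|$.
\begin{enumerate}[label=(\alph*)]
\item If $G$ has type $A_r$, $B_r$, $C_3$ or $G_2$, then every $\rho$ satisfying (1)--(4), (4*) and (5*) equals $\rho^{\Kal}$ on all non-singular representations of $G(F)$.
\item In every other type this is false. Here we assume that $\mu_4\subset F$ in type $D_4$ and that $\mu_3\subset F$ in type $E_6$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The primes dividing $|\Omega|$ form an initial segment of the primes, and $n$ divides $|\Omega|$. So $p$ exceeds every prime factor of $n[F(\mu_n):F]$, and all data are accessible. Theorem \ref{thm:full} settles types $A_r$, $B_r$ and $G_2$. It also settles type $C_3$ unless $T$ is totally ramified.

In the remaining case, $X=X'=\Z^4/\Z(1,1,1,1)$ and $\Omega=S_4\times\{\pm1\}$. The elliptic element $w$ is $-1$, the negative of a $3$-cycle, or a $4$-cycle. In each case $X_w$ is a $2$-group. We must show that a locally trivial character of $(X_w)^u$ is trivial. We may check this over an extension of odd degree, so we assume that $\langle w,u\rangle$ is a $2$-group. If this group lies in $S_4$, then $T$ is a torus of $\mathrm{PGL}_4$ and Lemma \ref{lem:R} applies. Otherwise it suffices to generate $(X_w)^u$ by vectors each of which is fixed by some $w^ju$.
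\begin{itemize}
\item Let $w=-1$. Replacing $u$ by $wu$ if necessary, assume that $u\in S_4$. If $u^2=1$, then $X$ is a sum of trivial, sign and regular lattices for $u$, and the assertion holds for each. If $u=(1\,2\,3\,4)$, then $X/2X\cong\F_2[u]/(u-1)^3$. Its invariants are spanned by $e_1+e_3$, which is fixed by $-u$.
\item Let $w=(1\,2\,3\,4)$ and $u\notin S_4$. Then $u=-1$ on $X_w=\Z/4$, so $(X_w)^u$ is generated by $e_1+e_3$. This vector spans the $(-1)$-eigenspace of $w$, which $u$ preserves. So it is fixed by $u$ or by $wu$.
\end{itemize}

(b) We give data for Lemma \ref{lem:exotic}. Put $h=\frac12(1,1,1,1)$ and $Y=\Z^4+\Z h$. This is the coweight lattice of $D_4$, $C_4$ and $F_4$ in standard coordinates.

\emph{Types $C_4$ and $F_4$.} On $X=X'=Y$, take
\[
w=-1,\qquad u(y)=(y_2,y_1,-y_4,y_3),\qquad t(y)=y_1+y_2\bmod2 .
\]
The fixed lattices of $\pm u$ are $\Z(e_1\pm e_2)$, and $t$ kills them. The coroot $x=e_1+e_3$ has $t(x)=1$ and $(u-1)x=(-1,1,-1,1)\in2Y=(w-1)Y$.

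\emph{Types $C_r$ and $D_r$ with $r\ge5$, $E_7$ and $E_8$.} For $C_r$ and $D_r$, use the same $w$ and $u$ on the first four coordinates. On the other coordinates let $w$ be trivial and let $u$ be a negative $(r-4)$-cycle. Both elements lie in the Weyl group of $D_r$, and they have no common fixed vector. For $E_8$, use these elements in the subsystem $D_8$. For $E_7$, use them in the first factor of $D_6\times A_1$, and multiply $u$ by the reflection of the second factor.

In all these cases $\Phi_M$ has type $C_4$ or $D_4$, so $X'=Y$, and we keep the same $t$. The coroot $x$ lies in $X$. Since $G$ is adjoint, $X\to Y$ is surjective, so $(w-1)X=(w-1)Y$. Hence $x$ still defines an element of $(X_w)^u$, and $t(x)=1$.

\emph{Type $D_4$.} On $X=X'=Y$, take
\[
w(y)=(-y_2,y_1,-y_4,y_3),\qquad u=\operatorname{diag}(1,1,-1,-1),\qquad t(y)=2y_1\bmod2 .
\]
The elements $w^{\pm1}u$ fix no nonzero vector, and the fixed vectors of $\pm u$ lie in $\Z^4=\ker t$. We have $t(h)=1$ and $(u-1)h=(w-1)e_4$.

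\emph{Type $E_6$.} Let $\omega$ be a primitive cube root of unity. The subsystem $A_2^3$ identifies the coweight lattice with
\[
X=\{y\in\Z[\omega]^3:y_1+y_2+y_3\equiv0\bmod(1-\omega)\}.
\]
Take $w=\omega$, $u=\operatorname{diag}(1,\omega,\omega^2)$ and $t(y)=y_1\bmod(1-\omega)$. A vector fixed by some $w^ju$ has at most one nonzero coordinate. That coordinate is then divisible by $1-\omega$, so $t$ kills the vector. For $x=(1,1,1)$ we have $t(x)=1$ and $(u-1)x=(w-1)(0,1,1+\omega)$, where $(0,1,1+\omega)\in X$.

In each case $w$ and $u$ commute and $w^q=w$, so they define a tame action of $W_F$. By \cite{Rag04} it comes from a maximal torus, which is elliptic. Lemma \ref{lem:exotic} completes the proof.
\end{proof}

\end{document}
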